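\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,shuffle}

\newcommand\lie[1]{\mathfrak{#1}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\on}{\operatorname}
\newcommand{\ad}{\on{ad}}
\newcommand{\ddiv}{\on{div}}
\newcommand{\tr}{\on{tr}}
\newcommand{\grt}{\lie{grt}}
\newcommand{\krv}{\lie{krv}}
\newcommand{\sder}{\lie{sder}}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{main}{Main Theorem}
\newtheorem*{rem}{Remark}
\numberwithin{thm}{subsection}
\numberwithin{equation}{section}

\begin{document}

\title{Divergence and the pentagon equation in arbitrary depth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Kashiwara-Vergne Lie algebra $\krv$ is expected to be the sum of the Grothendieck-Teichm\"uller Lie algebra $\grt_1$ and a line. Its divergence equation says that the pentagon equation holds to first order in $t^{3,4}$. We add one equation, which is a part of the second order, and prove that the whole pentagon equation then follows asymptotically in every depth. In weight $n\equiv r \pmod 2$ and modulo depth $r+1$, the solutions of the pentagon equation have codimension $O(n^{r-2})$ in a space whose dimension has order $n^{r-1}$. The proof uses a normal form for the adjoint action of a free Lie algebra and the cohomology of ${\rm SL}_3(\Z)$.
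\end{abstract}

\maketitle

\section{Introduction}

The solutions of the Kashiwara-Vergne problem \cite{KV} form a torsor under a pro-unipotent group \cite{AT}. Its Lie algebra $\krv$ consists of the pairs $u=(a,b)$ of Lie series in $x,y$ with two properties:
\begin{itemize}
\item $u$ is special, that is, $[x,a]+[y,b]=0$;
\item the divergence of $u$ equals $\tr(g(x)+g(y)-g(x+y))$ for some series $g$.
\end{itemize}
Alekseev and Torossian constructed an embedding $\nu:\grt_1\to\krv$ and conjectured that its image contains all elements of weight at least $2$. Put $\psi_u(x,y)=b(-x-y,y)$. By a theorem of Furusho \cite{Fu1}, the conjecture says that $\psi_u$ always satisfies the pentagon equation.

Alekseev, Lachowska and Raphael proved the conjecture in depth $2$ \cite{ALR}. The double shuffle Lie algebra lies between $\grt_1$ and $\krv$ \cite{Fu2,S,Re2}, and its linearization agrees with that of $\krv$ up to depth $3$ \cite{FKRS}. Naef and Willwacher verified the conjecture up to weight $29$ \cite{NW}. The Lie algebra $\grt_1$ is now known to be free on one generator in each odd weight $\geq 3$ \cite{Br,O,W}, but the upper bound in that theorem is derived from the pentagon equation. Felder \cite{Fe} and Ren \cite{Re1} interpolate between $\krv$ and $\grt_1$ by infinite sequences of equations. It is natural to ask whether a fixed number of equations, independent of the depth, already controls the pentagon.

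The defect of the pentagon equation for $\psi$ has the form $P_\psi(t^{1,4},t^{2,4},t^{3,4})$ for a Lie polynomial $P_\psi(x,y,z)$. Its {\em depth} is its lowest total degree in $y$ and $z$, and is at least the depth of $\psi$. For a special derivation $u$, the divergence equation holds exactly when $P_{\psi_u}$ has no terms of degree $\leq 1$ in $z$. This point of view is due to Kuno \cite{Ku}. We impose a part of the next order.

\medskip
\noindent{\bf Definition.} {\em $\krv^+$ is the span of the homogeneous $u\in\krv$ of weight at least $2$ such that $P_{\psi_u}$ contains no word $x^izx^jz\,w$, where $i,j\geq0$ and $w$ is a word in $x,y$.}
\medskip

Thus $\nu(\grt_1)\subset\krv^+\subset\krv$. Let $V_{n,r}$ be the space of all $\psi_u$ with $u\in\krv^+$ of weight $n$, taken modulo depth $r+1$.

\begin{main}
Fix $r\geq 2$. The elements of $V_{n,r}$ which satisfy the pentagon equation modulo depth $r+1$ form a subspace of codimension $O(n^{r-2})$ as $n\to\infty$. There is $\varepsilon_r>0$ such that $\dim V_{n,r}\geq\varepsilon_r n^{r-1}$ for all large $n\equiv r\pmod 2$.
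\end{main}

It follows that the leading terms of $\krv^+$ satisfy the linearized double shuffle equations up to the same codimension, in every depth (Corollary \ref{ls}).

We do not prove the Alekseev-Torossian conjecture. Our result is asymptotic, it concerns the pentagon equation modulo higher depth, and we do not know whether $\krv^+$ contains every element of $\krv$ of weight at least $2$.

The proof treats the pentagon defect one $z$-degree at a time. Each coefficient is, up to small errors, a cycle in the homology of a free Lie algebra. A normal form turns this cycle into a distribution on conjugacy classes of Lie elements $\alpha=x+\cdots$. We show that the distribution is concentrated at $\alpha=x$ and $\alpha=x+y$. This is an algebraic counterpart of the fact that an essential simple closed curve in a pair of pants is parallel to the boundary. The argument uses the full equations, since the statement in one depth is deduced from equations in higher depths.

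The use of cyclic words as Hamiltonians comes from Drinfeld \cite{Dr}, and the coboundary of a special derivation from \cite{AT}. The element $\eta$ in Section 4 is a graded intersection pairing in the sense of Massuyeau and Turaev \cite{MT}. The Appendix relies on the computation of the cohomology of ${\rm SL}_3(\Z)$ in \cite{BHHM}.

\section{Special derivations and the pentagon equation.}

\subsection{Hamiltonians.}
Let $\K$ be a field of characteristic zero. All our equations are homogeneous in the weight, so we work without completions. Let $\lie{tr}_k$ be the space of cyclic words in $x_1,\dots,x_k$, and let $\partial/\partial x_i$ be the cyclic derivative.

The Lie algebra $\sder_k$ consists of the tuples $u=(a_1,\dots,a_k)$ of Lie polynomials with $\sum[x_i,a_i]=0$, acting by $x_i\mapsto[x_i,a_i]$. The bracket of $u=(a_i)$ and $v=(b_i)$ has components $u(b_i)-v(a_i)+[a_i,b_i]$. If $u$ has weight $n$, its {\em Hamiltonian} $H_u=\frac1{n+1}\tr\sum x_ia_i$ satisfies
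\[ \partial H_u/\partial x_i=a_i,\q\qquad H_{[u,v]}=u\cdot H_v . \]
The braid Lie algebra $\lie t_k$ embeds in $\sder_k$, and $t^{i,j}$ has Hamiltonian $\tr(x_ix_j)$. The divergence is $\ddiv(u)=\sum\tr(x_i\partial_ia_i)$, where $a=\sum(\partial_ia)x_i$. It is a cocycle, it vanishes on $\lie t_k$, and it commutes with adding and doubling strands. See \cite{Dr,AT} for these facts.

\medskip
\noindent{\bf Notation:} We write $(x,y,z)=(x_1,x_2,x_3)$, $\lie l=\lie{lie}(x,y)$ and $U=\K\langle x,y\rangle$. The antipode of $U$ is $w\mapsto w^*$, and a dot denotes the adjoint action. We put $t_1=t^{1,3}$, $t_2=t^{2,3}$, and $\alpha(t)=\alpha(t_1,t_2)$ for $\alpha\in\lie l$.
\medskip

Every $\alpha\in\lie l$ decomposes uniquely as
\[ \alpha=x\alpha_1+y\alpha_2=\alpha_1^*x+\alpha_2^*y,\qquad \alpha_1,\alpha_2\in U . \]
A derivation with $x_i\mapsto v_i$ sends $\alpha$ to $\sum\alpha_i^*\cdot v_i$. A Lie polynomial linear in $z$ equals $w\cdot z$ for a unique $w\in U$, and $\tr(z'(w\cdot z))=\tr(z(w^*\cdot z'))$.

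\begin{lem}\label{braid}
For $\alpha\in\lie l$ we have
\[ H_{\alpha(t)}=\tr(z\alpha)+\tfrac12\tr\big(z(\mu\cdot z)\big)+(\text{terms of $z$-degree}\geq3), \]
where $\mu=\mu^*\in U$ depends linearly on $\alpha$ and vanishes for $\alpha=x,y$. If $\alpha$ has $y$-degree $d$, then the terms of $\mu$ have $y$-degree $d-1$ or $d$.
\end{lem}

{\it Proof:} By the formula for the bracket, the third component of $\alpha(t)$ equals $\alpha$ modulo $z$. Its part linear in $z$ has the form $\mu\cdot z$, and $\mu=\mu^*$ by the symmetry of second derivatives. The Hamiltonian is a combination of elements $t_{i_1}\cdots t_{i_{k-1}}\tr(x_{i_k}z)$, with $d$ indices equal to $2$. The terms of such an element have degree at most $d$ in $y$, and total degree at least $d+1$ in $y$ and $z$. \qed

\subsection{The pentagon defect.}
For $\psi\in\lie l$ of weight at least $2$, the element
\begin{multline*}
\psi(t^{1,2},t^{2,34})+\psi(t^{12,3},t^{3,4})\\
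-\psi(t^{2,3},t^{3,4})-\psi(t^{1,23},t^{23,4})-\psi(t^{1,2},t^{2,3})
\end{multline*}
of $\lie t_4$ vanishes when the fourth strand is removed. Here $t^{2,34}=t^{2,3}+t^{2,4}$, and so on. It therefore equals $P_\psi(t^{1,4},t^{2,4},t^{3,4})$ for a unique Lie polynomial $P_\psi$. The part of its Hamiltonian which is linear in $x_4$ is $\tr(x_4P_\psi(x_1,x_2,x_3))$. Counting the degree in $x_2,x_3,x_4$ as in Lemma \ref{braid} shows that the depth of $P_\psi$ is at least that of $\psi$.

Let $u=(a,b)\in\sder_2$ have weight at least $2$, and let $H=H_u$. Define
\begin{align*}
Z&=H(y,z)-H(x+y,z)+H(x,y+z)-H(x,y)-H_{b(t)},\\
Z'&=H(x,z)-H(x+y,z)+H(x+z,y)-H(x,y)-H_{a(t)}.
\end{align*}
Their parts of $z$-degree $m$ are denoted by $Z_m$ and $Z'_m$.

\begin{prop}\label{defect}
Both $Z$ and $Z'$ vanish at $y=0$ and have no terms of $z$-degree $\leq1$. Moreover,
\[ t_1\cdot Z'+t_2\cdot Z=0,\qquad P_{\psi_u}=-\partial Z/\partial z. \]
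\end{prop}

{\it Proof:} The first assertion follows from $H(x,0)=H(0,y)=0$, from Lemma \ref{braid}, and from the fact that $t_2$ vanishes at $y=0$.

Next, $t_1$ kills $H(x,z)$ and $H(x+z,y)$, while $t_2$ kills $H(y,z)$ and $H(x,y+z)$. The sum $t_1+t_2$ kills $H(x+y,z)$ and $H(x,y)$. What remains is, up to sign, the Hamiltonian of $[t_1,a(t)]+[t_2,b(t)]=0$.

Since $t^{1,2}+t_1+t_2$ is central, $b(t)=\psi_u(t^{1,2},t^{2,3})$. So $Z$ is the Hamiltonian of
\[ v={\rm d}u-\psi_u(t^{1,2},t^{2,3}), \]
where ${\rm d}$ is the cosimplicial differential. As ${\rm d}^2=0$, the pentagon defect is ${\rm d}v$. Its Hamiltonian is
\begin{multline*}
Z(x_2,x_3,x_4)-Z(x_1+x_2,x_3,x_4)+Z(x_1,x_2+x_3,x_4)\\
-Z(x_1,x_2,x_3+x_4)+Z(x_1,x_2,x_3).
\end{multline*}
Only the fourth summand has a part linear in $x_4$, namely $-\tr(x_4\,\partial Z/\partial z)$. \qed

\subsection{The divergence as the first order of the pentagon.}
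The following is a version of the result of \cite{Ku}.

\begin{prop}\label{first}
We have $u\in\krv$ if and only if $Z_2=0$. In this case $\ddiv(v)=0$.
\end{prop}

{\it Proof:} We have $\ddiv(v)={\rm d}\,\ddiv(u)$, which vanishes for $u\in\krv$. If $\partial Z_2/\partial z=w\cdot z$, then the part of $\ddiv(v)$ linear in $z$ is $\tr(zw)$. Hence $u\in\krv$ implies $Z_2=0$.

Conversely, let $Z_2=0$ and $W=\ddiv(u)$. The vanishing of the $z$-linear part of ${\rm d}W$ says that $\partial W/\partial y=g'(x+y)-g'(y)$, where $g'(x)=(\partial W/\partial y)(x,0)$ and $g(0)=0$. Since $W(x,0)=0$, we get $W=\tr(g(x+y)-g(x)-g(y))$. \qed

\section{Cycles and their normal form.}

\subsection{Negligible families.}
Using $w_1\otimes\dots\otimes w_m\mapsto\tr(zw_1\cdots zw_m)$, we identify the part $M_m\subset\lie{tr}_3$ of $z$-degree $m\geq1$ with the cyclically invariant tensors in $U^{\otimes m}$. We call the tensor factors {\em slots}.

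The derivation $t_i$ is the sum of $z\mapsto[z,x_i]$ and of $\tau_i:x_i\mapsto[x_i,z]$. The first acts on $M_m$ as the diagonal adjoint action of $x_i$, and $\tau_i$ maps $M_m$ to $M_{m+1}$. Proposition \ref{defect} gives
\begin{equation}\label{Em}
x\cdot Z'_m+y\cdot Z_m+\tau_1Z'_{m-1}+\tau_2Z_{m-1}=0 .
\end{equation}

Encode the powers of $x$ between the other letters by commuting variables. The part of $U^{\otimes m}$ of $y$-degree $d$ then becomes a finite sum of polynomial rings in $m+d$ variables. For $d>0$, the action of $x$ on each summand is multiplication by a nonzero linear form. Hence
\begin{equation}\label{inj}
\text{the kernel of $x$ on $U^{\otimes m}$ is $\K[x]^{\otimes m}$.}
\end{equation}

Let $\zeta$ be the derivation $x\mapsto1$, $y\mapsto0$ of $U$, and let $\zeta_j$ be $\zeta$ acting in slot $j$. These operators commute with each other and with $\lie l$. On polynomials in $s_1,\dots,s_m$ we let $\zeta_j$ act as $\partial/\partial s_j$. An element is {\em translation invariant} if it is killed by $\sum\zeta_j$. The elements $Z_m$ and $Z'_m$ are translation invariant, because $\partial Z/\partial x$ and $\partial Z'/\partial x$ are Lie polynomials of weight at least $2$ and so have zero trace.

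From now on $u$ runs through $\krv^+$. A {\em family} is an element which depends linearly on $u$, compatibly with the weight.

\begin{defn}
A polynomial in $\zeta_1,\dots,\zeta_m$ is {\em admissible} if it is not divisible by $\sum\zeta_j$. A family in a $\K[\zeta_1,\dots,\zeta_m]$-module graded by the $y$-degree is {\em negligible} if, for every $d$, its part of $y$-degree $d$ is killed by an admissible polynomial which does not depend on $u$. We write $\equiv$ for equality up to negligible families.
\end{defn}

Because of the weight grading, the polynomial can be taken homogeneous. The maps $\tau_i$ preserve negligibility, since their action in slot $j$ intertwines $\zeta_j$ with $\zeta_j+\zeta_{j+1}$. We will prove the following.

\begin{thm}\label{negl}
The families $Z_m$ and $Z'_m$ are negligible for all $m$.
\end{thm}

\subsection{A slice for the adjoint action.}
Let $\lie k\subset\lie l$ be the ideal generated by $y$. Choose a bigraded complement $\lie s$ to $[x,\lie k]$ in $\lie k$, and consider the generic element
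\[ \alpha=x+\beta=x+\lambda y+\xi,\qquad\beta\in\lie s, \]
where $\xi$ has $y$-degree at least $2$. Let $\OO$ be the polynomial ring on the coordinates of a bigraded basis of $\lie s$. We grade it by the $y$-degree, so that $\lambda$ has degree $1$.

Let $\D=S(\lie s)$ be the space of distributions on $\lie s$ supported at $0$. An element of $\D\otimes N$ is a distribution with values in $N$. It can be multiplied by any expression which is polynomial in $\beta$, and $\int$ denotes its value on the function $1$. If $N$ is an $\lie l$-module, we thus have an operator $\alpha\cdot$ on $\D\otimes N$. For $w\in\D\otimes\K[s]\otimes N$, the substitution $s=\alpha$ gives $\int w(\alpha)\in U\otimes N$.

Below, $N$ is an $\lie l$-module with a nonnegative grading by the $y$-degree. We call a module {\em torsion} if each of its $y$-degree components is killed by a power of $\zeta$, acting in the first factor.

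\begin{lem}\label{slice}
The map
\[ \Psi:U(\lie k)\otimes\D\otimes\K[s]\otimes N\to U\otimes N,\qquad g\otimes w\mapsto g\cdot\textstyle\int w(\alpha), \]
is surjective, and its kernel is torsion.
\end{lem}

{\it Proof:} Tensoring a free $U(\lie k)$-module with $N$ gives a free module, so we may assume $N=\K$. Symmetrization identifies $U$ with $S(\lie l)=S(\lie k)\otimes\K[x]$. It respects the adjoint action, the operator $\zeta$ and the powers of $\alpha$.

Filter the target by the degree in $S(\lie k)$, and the source by the sum of the degrees in $U(\lie k)$ and $S(\lie s)$. The associated graded map is
\[ \kappa_1\cdots\kappa_i\otimes\beta_1\cdots\beta_j\otimes\varphi\mapsto[\kappa_1,x]\cdots[\kappa_i,x]\,\beta_1\cdots\beta_j\,\varphi^{(i+j)}(x). \]
Since $\ad_x$ is injective on $\lie k$, this is $\zeta^{i+j}$ followed by an isomorphism. In $y$-degree $d$ we have $i+j\leq d$. \qed

A {\em cycle} is a pair $(C_1,C_2)$ of elements of $U^{\otimes m}$ with $x\cdot C_1+y\cdot C_2=0$. The cycles form $H_1(\lie l,U^{\otimes m})$. For $f\in\D\otimes\K[s_1,\dots,s_m]$, let $f(\alpha)$ be obtained by substituting $\alpha$ in slot $j$ for $s_j$. Since $\alpha\cdot f(\alpha)=0$, the pair
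\[ C(f)=\Big(\int\alpha_1\cdot f(\alpha),\ \int\alpha_2\cdot f(\alpha)\Big) \]
is a cycle. The map $C$ commutes with all $\zeta_j$.

\begin{cor}\label{normal}
\begin{enumerate}
\item The map $w\mapsto\int w(\alpha)$ induces a surjection, with torsion kernel, from the cokernel of $\alpha\cdot$ on $\D\otimes\K[s]\otimes N$ to the $\lie l$-coinvariants of $U\otimes N$.
\item The kernel and the cokernel of $C:\D\otimes\K[s_1,\dots,s_m]\to H_1(\lie l,U^{\otimes m})$ are torsion.
\item In any bounded range of $y$-degrees there are an integer $e$ and a map $\rho:U\otimes U\to U(\lie k)\otimes\K[s_1,s_2]$, commuting with $\lie l$, $\zeta_1$ and $\zeta_2$, such that
\[ \rho\Big(\int\varphi_1(\alpha)\otimes\varphi_2(\alpha)\gamma\Big)=\zeta_1^e\int\gamma\otimes\varphi_1(s_1)\varphi_2(s_2) \]
for all distributions with values $\gamma\otimes\varphi_1\varphi_2$ in $U(\lie k)\otimes\K[s_1,s_2]$. There is a similar map with $\gamma\varphi_2(\alpha)$ in place of $\varphi_2(\alpha)\gamma$.
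\end{enumerate}
\end{cor}

{\it Proof:} (1) By Lemma \ref{slice}, the $\lie k$-coinvariants of $U\otimes N$ are a quotient of $W=\D\otimes\K[s]\otimes N$ by a torsion module. Write $x=\alpha-\beta$ under the integral. Since $\alpha$ commutes with its powers and $\beta\in\lie k$, the action of $x$ is induced by $\alpha\cdot$ on $W$.

(2) Take $N=U^{\otimes(m-1)}$. By Lemma \ref{slice}, $H_1(\lie k,U\otimes N)$ is torsion. By the Hochschild-Serre sequence, sending a cycle to the class of $C_1$ identifies $H_1(\lie l,U^{\otimes m})$ with the kernel of $\alpha\cdot$ on $W$, up to torsion. Since $\alpha_1-1\in\lie kU$, the cycle $C(f)$ goes to $f(s,\alpha,\dots,\alpha)\in W$.

The map $f\mapsto f(s,\alpha,\dots,\alpha)$ is injective, as one sees on the terms of highest order in $\D$. If $\alpha\cdot w=0$, then the highest order term of $w$ is killed by $x$. By \eqref{inj} it is the highest order term of some $f(s,\alpha,\dots,\alpha)$. Induction on the order shows that $w$ is in the image.

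(3) The map $\varphi_2\otimes\gamma\mapsto\varphi_2(\alpha)\gamma$ is an isomorphism from $\D\otimes\K[s_2]\otimes U(\lie k)$ to $\D\otimes U$, by triangularity. By Lemma \ref{slice}, for large $e$ the formula defines a unique $\lie k$-equivariant map. To see that it commutes with $x$, write $x=\alpha-\beta$ again. On both sides of the formula, $\alpha$ acts on $\gamma$ only. \qed

\subsection{The first non-negligible term.}
We call a family $f$ of polynomials in $s_1,\dots,s_m$ {\em cyclic} if it is translation invariant and invariant under cyclic permutations. We call it {\em neutral} if the sum of its images under the $m-1$ cyclic permutations of $s_2,\dots,s_m$ is negligible.

\begin{prop}\label{lead}
Let $m\geq3$, and suppose that $Z_{m-1}$ and $Z'_{m-1}$ are negligible. Then $(Z'_m,Z_m)\equiv C(f)$ for a cyclic and neutral family $f\in\D\otimes\K[s_1,\dots,s_m]$ which vanishes on the functions $1$ and $\lambda$.
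\end{prop}

{\it Proof:} We work in one $y$-degree at a time. By \eqref{Em} and Corollary \ref{normal}(2), we have $\delta(Z'_m,Z_m)=C(f')$ for an admissible $\delta$. After multiplying $\delta$ by a power of $\zeta_1$, we may assume that $f'$ is translation invariant. An admissible operator is surjective on translation invariant polynomials, so we can write $f'=\delta f$. Then we average $f$ over the cyclic group. The $y$-free parts of $C(f)$ are the values of $f$ on $1$ and on $\lambda$. They are negligible by Proposition \ref{defect}, so we may replace them by zero.

It remains to prove that $f$ is neutral. The element $\ddiv(v)$ is obtained from $Z$ by replacing two equal adjacent letters by one, in all possible ways. By Proposition \ref{first} it vanishes. Consider its part of $z$-degree $m-1$, and number its slots $2,\dots,m$.

The replacements $xx\to x$ and $yy\to y$ act on $Z_{m-1}$ in one slot at a time. By translation invariance, $Z_{m-1}$ is killed in each $y$-degree by a nonzero polynomial in the operators $\zeta_j$ of the other slots. So all these terms are killed by a nonzero polynomial in $\zeta_2,\dots,\zeta_m$.

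The replacement $zz\to z$ applies the counit to one slot of $Z_m$. Let $g$ be the sum of the cyclic permutations of $f(0,s_2,\dots,s_m)$. We conclude that the second component of $C(g)$ is killed in each $y$-degree by a nonzero polynomial in $\zeta_2,\dots,\zeta_m$. By \eqref{inj}, so is the first component. By Corollary \ref{normal}(2), so is $g$. Since $f$ is translation invariant, it is neutral. \qed

\section{The obstruction to extending a cycle.}

In this section $f$ is as in Proposition \ref{lead}. We study the constraint imposed on $f$ by equation \eqref{Em} in $z$-degree $m+1$.

\subsection{A formula for the obstruction.}
With $\mu$ as in Lemma \ref{braid}, put
\[ \eta=\alpha_1^*x\alpha_1+\alpha_2^*y\alpha_2,\qquad B=\eta-\alpha\mu-\alpha=\sum_{k\geq0}\alpha^k\gamma_k,\quad \gamma_k\in U(\lie k). \]
The $\gamma_k$ are polynomial in $\beta$. They have no constant term, because $B$ vanishes at $y=0$. A term of $\gamma_k$ of $y$-degree $d$ has a coefficient of degree $d$ or $d+1$ in $\OO$. So multiplication by $\gamma_k$ lowers the total $y$-degree of a distribution by $0$ or $1$, for all $k$.

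Number the slots of $U^{\otimes(m+1)}$ by $0,\dots,m$, modulo $m+1$. For a polynomial $g$ in $s_1,\dots,s_m$, set
\[ g[s_0,s_1]=\frac{g(s_0,s_2,\dots,s_m)-g(s_1,s_2,\dots,s_m)}{s_0-s_1}. \]
Define
\[ \Phi=\sum_k(s_0-s_1)^k\,(\gamma_kf)[s_0,s_1]\ \in\ \D\otimes U(\lie k)\otimes\K[s_0,\dots,s_m]. \]
Let $T$ be the map from this space to $U^{\otimes(m+1)}$ given by
\[ \gamma\otimes s_0^{n_0}\cdots s_m^{n_m}\mapsto\int\alpha^{n_0}\gamma'\otimes(\gamma'')^*\alpha^{n_1}\otimes\alpha^{n_2}\otimes\dots\otimes\alpha^{n_m}, \]
where $\gamma'\otimes\gamma''$ is the coproduct of $\gamma$. It commutes with all $\zeta_j$, and it sends the image of $\alpha\cdot$ into $\lie l\cdot U^{\otimes(m+1)}$. A superscript $(l)$ will denote the cyclic shift which moves slots $0,1$ to slots $l-1,l$.

\begin{prop}\label{obstr}
In the $\lie l$-coinvariants of $U^{\otimes(m+1)}$ we have
\begin{equation}\label{T}
\sum_{l=0}^mT(\Phi)^{(l)}\equiv0 .
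\end{equation}
\end{prop}

{\it Proof:} We compute modulo $\lie l\cdot M_{m+1}$. Write $C(f)=(C_1,C_2)$. By \eqref{Em} we have $\tau_1C_1+\tau_2C_2\equiv0$. As operators on $\lie{tr}_3$,
\[ \alpha(t)=t_1\alpha_1(t)+t_2\alpha_2(t). \]
Hence $\tau_1C_1+\tau_2C_2$ equals the part of $\int\alpha(t)f(\alpha)$ of $z$-degree $m+1$.

By Lemma \ref{braid}, the part of the derivation $\alpha(t)$ which raises the $z$-degree by one is
\[ x_i\mapsto[x_i,\alpha_i\cdot z]\quad(i=1,2),\qquad z\mapsto[z,\mu\cdot z]. \]
It sends $\alpha$ to $\eta\cdot z$. The inner derivation $w\mapsto[w,\mu\cdot z+z]$ acts trivially on cyclic words. After subtracting it, we have $z\mapsto0$ and $\alpha\mapsto B\cdot z=\sum_k\ad_\alpha^k(\gamma_k\cdot z)$. Apply the Leibniz rule to $f(\alpha)$. Since $f$ is cyclic, each of the $m$ slots contributes the cyclic word represented by $T(\Phi)$. \qed

\subsection{Properties of $B$.}
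Symmetrization gives a decomposition $U(\lie k)=\bigoplus_jS^j(\lie k)$ of $\lie l$-modules. Let $\kappa_k\in\lie k$ be the component of $\gamma_k$ with $j=1$, and let $\lambda(\kappa)$ denote the coefficient of $y$ in $\kappa\in\lie k$. Put
\[ c=\lambda^2-\lambda . \]
Let $J\subset\OO$ be the ideal generated by $c$ and by the coordinates of $\xi$. It is the ideal of the two points $\alpha=x$ and $\alpha=x+y$.

Write $y_i=\ad_x^iy$. The map $[y_i,y_j]\mapsto((-1)^i-(-1)^j)p^{i+j}$ identifies the part of $\lie s$ of $y$-degree $2$ with the odd polynomials in $p$. Let
\[ h(p)=h_1p+h_3p^3+\cdots \]
correspond to the part of $\xi$ of $y$-degree $2$. On the plane $p_1+p_2+p_3=0$, define the polynomial
\begin{equation}\label{Fay}
F=\sum_{\rm cyclic}\left(h(p_1)h(p_2)+c\,\frac{h(p_1)+h(p_2)}{p_1+p_2}\right).
\end{equation}
Finally, define a linear map $\omega$ from $U(\lie k)$ to polynomials on this plane. It takes the cubic part of the image in the abelianization $\K[y_0,y_1,\dots]$, and sends $y_iy_jy_k$ to the sum of the six permutations of $p_1^ip_2^jp_3^k$. This map kills $\lie k$ and $\lie l\cdot U(\lie k)$.

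\begin{lem}\label{B}
\begin{enumerate}
\item For odd $k$ we have $\kappa_k=[\alpha,\kappa_k']$, with $\kappa'_k\in\lie k$ polynomial in $\beta$.
\item $\lambda(\kappa_0)=c$, and for $k>0$ the function $\lambda(\kappa_k)$ is a linear combination of the $h_j$.
\item $\kappa_0=cy+(2\lambda-1)\xi$ modulo $[\alpha,\lie k]$ and terms with coefficients in $J^2$.
\item $\omega(\gamma_0)=-2F$.
\end{enumerate}
\end{lem}

{\it Proof:} (1) We have $\eta^*=-\eta$ and $\mu^*=\mu$, so $B+B^*=-[\alpha,\mu]$. Hence $\gamma_k+(-1)^k\gamma_k^*\in[\alpha,U(\lie k)]$. Take the component in $\lie k$.

(2) Put $X=x+\lambda y$, and pass to the commutative ring $\K[x,y]/(y^2)$. There $\alpha=X$, $\eta=X+cy$ and $\gamma_k=\lambda(\kappa_k)y$. By Lemma \ref{braid}, the image of $\mu$ is a multiple of $y$ which is linear in $h$. The claim follows from $B=cy-X\mu$.

(3) The class of $\gamma_0$ in $U(\lie k)/[\alpha,U(\lie k)]=U/(\alpha U+U\alpha)$ is the class of $\eta$. Write $\alpha=X\alpha_1+y\theta$, where $\theta=\alpha_2-\lambda\alpha_1$. Substituting $x=X-\lambda y$, $y\theta=\alpha-X\alpha_1$ and $\theta^*y=\alpha-\alpha_1^*X$, we find
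\begin{equation}\label{eta}
\eta=(1-2\lambda)\,\alpha_1^*X\alpha_1+c\,\alpha_1^*y\alpha_1+\theta^*y\theta\pmod{\alpha U+U\alpha}.
\end{equation}
Both $\alpha_1-1$ and $\theta$ are linear in $\xi$, and $X=\alpha-\xi$. Modulo $J^2$, the three terms become $(2\lambda-1)\xi$, $cy$ and $0$.

(4) Divide $U$ by the ideal generated by $[\lie k,\lie k]$. The quotient $\bar U$ is generated by $S=\K[y_0,y_1,\dots]$ and $X$. Here $\alpha=X$, and $\ad_X$ is the derivation $\partial:y_i\mapsto y_{i+1}$. Thus $\bar U/\bar UX=S$ and $\bar U/(X\bar U+\bar UX)=S/\partial S$.

Let $1+v_2+v_3+\cdots$ and $w_1+w_2+\cdots$ be the images of $\alpha_1$ and $\theta$ in $S$, written by degree. The definition of $h$ gives $w_1=\sum h_jy_j$. The identity $\alpha=X\alpha_1+y\theta$ gives $\partial v_2=-y_0w_1$. The antipode acts on $S$ by $y_i\mapsto-y_i$. So the cubic part of \eqref{eta} is
\[ (1-2\lambda)\,\partial v_3+2c\,y_0v_2-y_0w_1^2 . \]
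Its image under $\omega$ is $-2F$. \qed

\subsection{A lemma on divided differences.}

\begin{lem}\label{dd}
Let $m\geq3$. Let $(g_k)_{k\geq0}$ be a cyclic family of finite sequences of polynomials in $s_1,\dots,s_m$, with coefficients in a graded vector space. Put $G=\sum_k(s_0-s_1)^kg_k[s_0,s_1]$.
\begin{enumerate}
\item If $G\equiv0$, then $g_0\equiv0$.
\item Suppose that the sequence $(g_k)$ is neutral, that $g_k=0$ for odd $k$, and that $G^{(0)}\equiv G^{(1)}$. Then $g_0\equiv0$.
\end{enumerate}
\end{lem}

{\it Proof:} (1) Fix the $y$-degree. Let $\Lambda=\K[\zeta_1,\dots,\zeta_m]/(\sum\zeta_j)$, and let $L$ be an algebraic closure of its fraction field. Regard the $g_k$ as elements of the $\Lambda$-module of all translation invariant linear functions of $u$. It suffices to show that every $\Lambda$-linear map $\phi$ from this module to $L$ kills $g_0$.

Put $q=s_0-s_1$ and $\Gamma(q)=\sum\phi(g_k)q^k\in L[[q]]$. By Taylor's formula, $G$ is mapped to $E_1$, where
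\[ E_j(q)=\frac{e^{q\zeta_j}-1}{q}\,\Gamma(q). \]
In the variables $q,s_1,\dots,s_m$, an admissible operator is a nonzero element of $\Lambda[\partial/\partial q]$. So $E_1$ solves a linear differential equation with constant coefficients in $L$. Since the $g_k$ are cyclic, so does $E_2$. Therefore both lie in the ring spanned by the functions $q^ie^{aq}$, $a\in L$. This is the group ring of $(L,+)$ over $L[q]$, and in it
\[ E_1\,(e^{q\zeta_2}-1)=E_2\,(e^{q\zeta_1}-1). \]
As $m\geq3$, the element $\zeta_2$ has infinite order in $L/\Z\zeta_1$. Hence $e^{q\zeta_2}-1$ is not a zero divisor modulo $e^{q\zeta_1}-1$. So $e^{q\zeta_1}-1$ divides $E_1$ in the group ring, and $\zeta_1\Gamma(0)=E_1(0)=0$.

(2) The family $G$ is symmetric in $s_0$ and $s_1$, and it is cyclically invariant up to negligible terms. So it is symmetric in all its variables up to negligible terms. Summing over the cyclic permutations of $s_2,\dots,s_m$ gives $(m-1)G\equiv0$. Now apply (1). \qed

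\subsection{Separating the terms of the obstruction.}
Let $\Phi_{\lie k}$ be the component of $\Phi$ in $\lie k\subset U(\lie k)$. It is obtained by replacing each $\gamma_k$ with $\kappa_k$.

\begin{prop}\label{sep}
If $m\geq4$, then $\Phi\equiv\Phi_{\lie k}$ in the cokernel of $\alpha\cdot$. In particular, \eqref{T} holds with $\Phi_{\lie k}$ in place of $\Phi$.
\end{prop}

{\it Proof:} The slots $m,0,1,2,3$ are distinct. We apply the following $\lie l$-equivariant map to \eqref{T}.
\begin{itemize}
\item On the ordered pair of slots $(m,0)$ use the first map of Corollary \ref{normal}(3), and on the pair $(2,1)$ use the second. Follow both by the projection $U(\lie k)\to U(\lie k)/\K$.
\item Leave slot $3$ unchanged.
\item On the other slots use the map $\chi:U\to\K[x]$ which sets $y=0$.
\end{itemize}
A pair of slots which contains only powers of $\alpha$ is sent to zero. In $T(\Phi)^{(l)}$, all slots except $l-1$ and $l$ contain only powers of $\alpha$. So this term can survive only if $l\in\{m,0,1\}\cap\{1,2,3\}=\{1\}$.

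Apply Corollary \ref{normal}(1) to slot $3$ of the surviving term. We find that $\bar\Delta\Phi\equiv0$ in the cokernel of $\alpha\cdot$, where $\bar\Delta$ is the reduced coproduct of $U(\lie k)$. The map $\bar\Delta$ followed by multiplication is $\lie l$-equivariant, and acts on $S^j(\lie k)$ by $2^j-2$ for $j\geq 1$. Hence the components of $\Phi$ with $j\geq2$ are negligible in the cokernel. The component with $j=0$ is zero. \qed

\section{The pentagon equation in arbitrary depth.}

\subsection{Vanishing of the distribution.}

\begin{prop}\label{vanish}
If $m\geq4$, then the family $f$ of Proposition \ref{lead} is negligible.
\end{prop}

{\it Proof:} We proceed in four steps.

\medskip
\underline{Step 1: the sequence $(c^5h_jf)_j$ is negligible.}

By Proposition \ref{sep} we have $\omega(\Phi)\equiv0$. Lemma \ref{dd}(1) and Lemma \ref{B}(4) give $Ff\equiv0$, simultaneously for all coefficients of $F$. By Lemma \ref{nil} in the Appendix, each $c^5h_j$ is a combination of these coefficients, with multipliers of degree at most $8$ in $\OO$. This bound does not depend on $j$, so the claim follows.

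\medskip
\underline{Step 2: $c^6f\equiv0$.}

Let $\epsilon_j$ be the derivation $x\mapsto0$, $y\mapsto1$ in slot $j$. It commutes with $\lie l$ and with all $\zeta_i$. The derivation $\epsilon_j-\lambda\zeta_j$ kills $\alpha$ and sends $\kappa\in\lie k$ to $\lambda(\kappa)$. Apply
\[ \zeta_{j+1}\epsilon_j-\zeta_j\epsilon_{j+1}=\zeta_{j+1}(\epsilon_j-\lambda\zeta_j)-\zeta_j(\epsilon_{j+1}-\lambda\zeta_{j+1}) \]
to $\sum_lT(\Phi_{\lie k})^{(l)}$. The result is $\int R(\alpha)$, where
\[ R=\zeta_{j+1}\big(A^{(j+1)}-A^{(j)}\big)-\zeta_j\big(A^{(j+2)}-A^{(j+1)}\big),\qquad A=\lambda(\Phi_{\lie k}). \]
Now apply $\chi$ to all slots but one. Corollary \ref{normal}(1) gives $R\equiv0$.

Put $g=c^6f$ and $G=g[s_0,s_1]$. By Step 1 and Lemma \ref{B}(2), we have $c^5A\equiv G$. Choose a translation invariant family $Y$ with $\zeta_0Y=G^{(1)}-G^{(0)}$. The relations $c^5R\equiv0$ then give
\[ \zeta_jY\equiv G^{(j+1)}-G^{(j)}\qquad\text{for all }j. \]
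Multiplication by a linear form $s$ preserves negligibility, since $\delta w=0$ implies $\delta^2(sw)=0$. For the Euler operator $E=\sum_js_j\zeta_j$ we obtain
\[ EY\equiv\sum_l(s_{l-1}-s_l)\,G^{(l)}=0 . \]
The last sum telescopes because $g$ is cyclic. If $\delta$ is homogeneous of positive degree and kills $EY$, then $(E+\deg\delta)\,\delta Y=0$, and so $\delta Y=0$. Thus $Y\equiv0$ and $G^{(0)}\equiv G^{(1)}$. Lemma \ref{dd}(2) gives $g\equiv0$.

\medskip
\underline{Step 3: $f$ is invariant under a vector field.}

By triangularity, $\D\otimes\lie k=(\D\otimes\lie s)\oplus\alpha\cdot(\D\otimes\lie k)$. Let $\pi$ be the projection onto the first summand. It is $\OO$-linear and preserves both gradings. For $w\in\D\otimes\lie k$, let $\overline w\in\D$ be the image of $\pi w$ under the multiplication of $S(\lie s)$.

In \eqref{T} we may replace $\Phi$ by $\pi\Phi_{\lie k}$. Apply $\chi$ to the slots $1,\dots,m$, and apply $\zeta_0$. Only the terms $l=1$ and $l=0$ survive, with opposite signs. The derivative of $\tr\varphi(\alpha)$ in the direction $\kappa\in\lie s$ is $\tr(\varphi'(\alpha)\kappa)$. So Corollary \ref{normal}(1) gives
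\[ \overline{\Phi}_{\lie k}^{\,(1)}\equiv\overline{\Phi}_{\lie k}^{\,(0)} . \]
By Lemma \ref{B}(1), we can apply Lemma \ref{dd}(2) to $g_k=\overline{\kappa_kf}$. We get $\overline{\kappa_0f}\equiv0$.

Let $\mathcal V$ be the derivation of $\OO$ given by the vector field $\pi\kappa_0$. We have shown that the distribution $\varphi\mapsto\int\mathcal V(\varphi)f$ is negligible.

\medskip
\underline{Step 4: conclusion.}

The derivation $\mathcal V$ raises degrees by at most one. By Lemma \ref{B}(2),(3),
\[ \mathcal V(\lambda)=c,\qquad\mathcal V(\ell)-(2\lambda-1)\ell\in J^2 \]
for every coordinate $\ell$ of $\xi$. So $\mathcal V$ acts on $J^j/J^{j+1}$ as multiplication by $j(2\lambda-1)$.

Define the {\em excess} of a monomial in $\OO$ as its degree minus its number of factors. Let $\OO(d)$ be the span of the monomials of excess at most $d$. Elements of $J^2$ have no linear terms, so $\mathcal V$ preserves $\OO(d)$. Since $(2\lambda-1)^2=1+4c$, for $j\geq1$ and $\varphi\in J^j\cap\OO(d)$ we have
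\[ \varphi-\tfrac1j\,\mathcal V\big((2\lambda-1)\varphi\big)\in J^{j+1}\cap\OO(d). \]
A monomial of excess at most $d$ contains at most $d$ coordinates of $\xi$. Hence $J^{d+6}\cap\OO(d)\subset c^6\OO$.

It follows that every $\varphi\in J$ of degree at most $d$ equals $\mathcal V(\varphi_1)+c^6\varphi_2$, where the degrees of $\varphi_1$ and $\varphi_2$ are bounded in terms of $d$ alone. By Steps 2 and 3, one admissible polynomial kills $\int\varphi f$ for all such $\varphi$. Finally, $\OO=\K\oplus\K\lambda\oplus J$, and $f$ vanishes on $1$ and $\lambda$. \qed

\medskip
{\it Proof of Theorem \ref{negl}:} By Propositions \ref{defect} and \ref{first}, we have $Z_m=0$ for $m\leq2$. Since $Z'$ vanishes at $y=0$, equations \eqref{Em} and \eqref{inj} give $Z'_2=0$.

Let $m=3$, and let $f$ be given by Proposition \ref{lead}. Since $P_{\psi_u}=-\partial Z/\partial z$, the definition of $\krv^+$ says that $1\otimes\chi\otimes\chi$ kills $Z_3$. By \eqref{Em} and \eqref{inj}, it also kills $Z'_3$. Applied to the first component of $C(f)$, this map gives $\int f(\alpha,s_2,s_3)$ in the $\lie l$-coinvariants. So $f\equiv0$ by Corollary \ref{normal}(1).

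For $m\geq4$ we use induction, with Propositions \ref{lead} and \ref{vanish}. \qed

\begin{rem}
{\rm The additional equation defining $\krv^+$ is used only for $m=3$, where the proof of Proposition \ref{sep} does not apply. So Theorem \ref{negl} holds on any graded subspace of $\krv$, in weights at least $2$, on which $(1\otimes\chi\otimes\chi)Z_3$ is negligible. To extend the Main Theorem to $\krv$ it would be enough to treat this one term.}
\end{rem}

\subsection{Dimension estimates.}

{\it Proof of the Main Theorem:} Modulo depth $r+1$, the polynomial $P_{\psi_u}$ is determined by the parts of $Z_m$ of $y$-degree $d$ with $m+d\leq r+1$. Each part is a finite collection of homogeneous polynomials, of degree less than $n$, in $m+d$ variables. By Theorem \ref{negl}, they are killed by $\sum\zeta_j$ and by a fixed homogeneous operator with constant coefficients which is not divisible by $\sum\zeta_j$. The common solutions of two such equations form a space of dimension $O(n^{m+d-3})$. This proves the first assertion.

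For the lower bound we use elements $\sigma_{k+1}\in\grt_1$ with leading term $\ad_x^ky$, for even $k\geq2$ \cite{Dr}. Encode $\tr(y_{k_0}\cdots y_{k_r})$ by the sum of the cyclic permutations of $p_0^{k_0}\cdots p_r^{k_r}$, on the hyperplane $\sum p_i=0$. The parts of $y$-degree $r+1$ of the Hamiltonians of brackets of $r$ elements $\nu(\sigma_{k+1})$ then span spaces $\mathcal G_{r,e}$ of cyclically invariant polynomials of even degree $e=n-r$. The bracket with $\nu(\sigma_{k+1})$ acts by the derivation $x\mapsto0$, $y\mapsto[y,y_k]$, that is,
\[ (\sigma_{k+1}G)(p_0,\dots,p_r)=\sum_{\rm cyclic}p_0^k\big(G(p_1,\dots,p_r+p_0)-G(p_0+p_1,\dots,p_r)\big). \]

Let $r\geq2$ and $d=\lfloor e/(2r+2)\rfloor\geq1$. Suppose that $\sum_k\sigma_{k+1}G_k=0$, where $G_k\in\mathcal G_{r-1,e-k}$ and $0<e-k\leq d$. This relation has the form $\sum_jp_j^{e-d}Q_j=0$, with $\deg Q_j=d$. For each $j\neq0$, differentiate $d+1$ times along a vector on which $p_j$ vanishes and $p_0$ does not. This kills the terms with $j\neq0$. If $Q_0\neq0$, it lowers the order of vanishing of the remaining term along $p_0=0$ by exactly $r(d+1)\leq e-d$. Hence $Q_0=0$.

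This means that $\sum_kp_0^kG_k$ is invariant under translation by $p_0(-1,0,\dots,0,1)$. So each $G_k$ is constant in that direction. By cyclic symmetry it is constant, and therefore zero. We conclude that
\[ \dim\mathcal G_{r,e}\geq\sum_{0<e'\leq d}\dim\mathcal G_{r-1,e'} . \]
Since $\dim\mathcal G_{1,e}=1$ for even $e\geq2$, induction on $r$ gives the second assertion. \qed

\subsection{The double shuffle equations.}
Let $u=(a,b)$ have depth $r\geq2$ and weight $n>r$. Encode the part of $b$ of $y$-degree $r$ by a polynomial $\mathbf b(a_0,\dots,a_r)$, using
\[ x^{k_0}y\cdots yx^{k_r}\mapsto a_0^{k_0}\cdots a_r^{k_r}. \]
Up to sign this is the leading term of $\psi_u$. It lies in the linearized double shuffle Lie algebra $\lie{ls}$ if all its shuffle sums in $a_1,\dots,a_r$ vanish.

\begin{cor}\label{ls}
In weight $n$ and depth $r$, the leading terms of $\krv^+$ which belong to $\lie{ls}$ form a subspace of codimension $O(n^{r-2})$. For $n\not\equiv r\pmod2$, the space of all leading terms has dimension $O(n^{r-2})$.
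\end{cor}

{\it Proof:} By the Main Theorem it suffices to treat the elements $u$ for which $Z$ has no terms of total degree $r+1$ in $y$ and $z$.

Consider the cyclic words in which, ignoring $x$, the letters $y$ form one nonempty block and the letters $z$ another. Encode their coefficients by polynomials $G(a;\mathbf c;a';\mathbf d)$. The variables $a$ and $a'$ record the powers of $x$ before the two blocks, and the lists $\mathbf c$ and $\mathbf d$ record those inside the blocks. In lowest degree, $t_1$ multiplies $G$ by $a-a'$. For $G$ without terms of a single block, $t_2$ gives
\begin{multline*}
G(c_1;\mathbf c\setminus c_1;a';\mathbf d)-G(d_{\rm last};\mathbf c;a';\mathbf d\setminus d_{\rm last})\\
+G(a;\mathbf c;d_1;\mathbf d\setminus d_1)-G(a;\mathbf c\setminus c_{\rm last};c_{\rm last};\mathbf d),
\end{multline*}
where terms which refer to an empty list are omitted. Splitting shuffles by their first and last letters, we see that both operators preserve the form
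\[ G(a;\mathbf c;a';\mathbf d)=(-1)^{|\mathbf d|}\,G(a;\mathbf c\shuffle\mathbf d^{\rm rev};a';\emptyset). \]
So the lowest part of $H_{b(t)}$ has this form, and its part linear in $z$ is $\tr(zb)$. The vanishing of $Z$ on these words now reads
\[ \mathbf b(a,\mathbf c,a',\mathbf d)=(-1)^{|\mathbf d|}\,\mathbf b(a,\mathbf c\shuffle\mathbf d^{\rm rev},a'). \]
These identities say that the values of $\mathbf b$ on the orderings of its last $r$ arguments are the coefficients of a combination of Lie words $[w_1,[\dots,[w_{r-1},a']]]$. Hence the shuffle sums vanish. The second assertion follows from the parity theorem for $\lie{ls}$ \cite{IKZ}. \qed

\section{Appendix}

Here $c,h_1,h_3,\dots$ are independent variables of degree one. Let $I$ be the ideal of $A=\K[c,h_1,h_3,\dots]$ generated by the coefficients of the polynomial $F$ of \eqref{Fay}. These coefficients are quadratic. Put $\bar A=A/(c)$, and let $\bar I$ be the image of $I$.

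\subsection{Modular symbols for ${\rm SL}_3(\Z)$.}

\begin{lem}\label{cubic}
The ring $\bar A/\bar I$ vanishes in degrees $\geq3$.
\end{lem}

{\it Proof:} Let $\phi$ be a linear form on the cubic part of $\bar A/\bar I$, homogeneous for the grading in which $h_j$ has degree $j$. Then $\Omega=\phi(h(p_1)h(p_2)h(p_3))$ is a homogeneous polynomial in three independent variables. It is symmetric and odd in each variable, so its degree $e$ is odd. The relation $F=0$ at $c=0$ gives
\[ \Omega(p_1,p_2,p_3)=\Omega(p_1+p_2,p_2,p_3)+\Omega(p_1,p_1+p_2,p_3). \]

By Bykovskii's theorem \cite{By}, the Steinberg module ${\rm St}$ of ${\rm SL}_3(\Z)$ is generated by symbols $[v_1,v_2,v_3]$, indexed by the bases of $\Z^3$. The relations say that the symbols are antisymmetric, do not depend on the signs of the $v_i$, and satisfy the three-term identity above. View $\Z^3$ as the integral linear forms in $p_1,p_2,p_3$. Then
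\[ [v_1,v_2,v_3]\mapsto\det(v_1,v_2,v_3)\,\Omega(v_1,v_2,v_3) \]
is an equivariant map from ${\rm St}$ to $S^e(\K^3)$. By Borel-Serre duality \cite{BS}, the space of such maps is dual to $H^3({\rm SL}_3(\Z),S^e(\K^3)^*)$. It is shown in \cite{BHHM} that $H^3({\rm SL}_3(\Z),V)=0$ when $V$ is an odd symmetric power of the standard representation or of its dual. Hence $\Omega=0$ and $\phi=0$. \qed

\subsection{A uniform exponent.}

\begin{lem}\label{nil}
For every odd $j$, the element $c^5h_j$ is a combination of the coefficients of $F$ with multipliers of degree $4$ in $A$.
\end{lem}

{\it Proof:} The part of $F$ of degree $j-1$ in the $p_i$ is
\[ c\,h_j\sum_{\rm cyclic}\frac{p_1^j+p_2^j}{p_1+p_2}+(\text{quadratic terms in the $h_i$ with }i<j). \]
The sum takes the value $j+2$ at $(1,-1,0)$. By induction on $j$, each $h_j$ is killed in $A/I$ by some power of $c$. So it suffices to show that multiplication by $c$ is injective on $A/I$ in degrees $\geq6$.

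The kernel of $c$ in degree $d$ is the part of degree $d+1$ of $N={\rm Tor}_1^A(A/I,\bar A)$. This is a module over $\bar A/\bar I$. It is also a quotient of the module of syzygies among the given generators of $\bar I$. By Lemma \ref{cubic} and the Koszul complex, ${\rm Tor}_2^{\bar A}(\bar A/\bar I,\K)$ vanishes in degrees above $4$. So the syzygies, and hence $N$, are generated in degrees $\leq4$. By Lemma \ref{cubic} again, $N$ vanishes in degrees $\geq7$.

Thus $c^5h_j\in I$. The degree of the multipliers follows from homogeneity. \qed

\end{document}
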